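\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\gst}{g_{\mathrm{st}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Stable Genus, Ribbon Genus and Virtual Cobordisms of Classical Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dye, Kaestner and Kauffman proved that the Rasmussen invariant $s$ bounds the virtual slice genus $g_s$, and asked whether $g_s$ can be smaller than the four-ball genus $g_4$ on a classical knot. We prove that every classical knot has either $g_s=g_4$ or $g_s\geq\gst+\frac12$, where $\gst$ is the stable four-ball genus. Hence $g_s$ and $g_4$ have the same stabilization, every additive lower bound for $g_4$ bounds $g_s$, and $g_s\geq\min\{g_4,|s|/2+1\}$. We then show that virtual cobordisms do give simpler surfaces in two neighboring problems. There are classical links which bound disjoint virtual annuli while their classical slice Euler characteristic is arbitrarily negative. There are classical knots which bound virtual ribbon surfaces of genus one while their classical ribbon genus is arbitrarily large. The equality $g_s=g_4$ for all knots remains open, but it is incompatible with the equality of slice genus and ribbon genus.
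\end{abstract}

\section{Introduction}

This paper compares the surfaces that a classical knot or link bounds in the four-ball with those that it bounds in virtual knot theory. A virtual cobordism is a sequence of saddles, births and deaths in which the intermediate diagrams may have virtual crossings. Geometrically it is a surface in the product of an oriented 3-manifold with an interval. A classical knot $K$ therefore has a virtual slice genus $g_s(K)$ as well as a four-ball genus $g_4(K)$, and $g_s(K)\leq g_4(K)$.

Dye, Kaestner and Kauffman \cite{DKK} extended the Rasmussen invariant \cite{Ras} to virtual knots and proved that $|s(K)|\leq 2g_s(K)$. They closed by asking whether $g_s(K)<g_4(K)$ ever happens for a classical knot. Boden and Nagel \cite{BN} showed that it does not happen when $g_4(K)\leq1$. Boden, Chrisman and Gaudreau \cite{BCG} showed that the Tristram--Levine signatures bound $g_s$, and conjectured that $g_s=g_4$. Klug and Ruppik \cite{KR} asked the corresponding question for a local knot in an orientable 3-manifold $Y$ and surfaces in $Y\times I$. In that setting the work of Hedden and Raoux \cite{HR} gives the bound from the Ozsv\'ath--Szab\'o invariant $\tau$. Most recently Park, Wu and Yang \cite{PWY} proved equality when $Y$ is a rational homology sphere and the $\nu^+$ bound for $g_4(K)$ is sharp.

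Each of these genus bounds was obtained by extending one particular invariant. We work with the surfaces themselves. Let $\gst(K)=\lim g_4(nK)/n$ be Livingston's stable genus \cite{Liv}. Using finite covers and virtual fibering, we prove in Theorem \ref{thm:main} that for every classical knot
\[
 g_s(K)=g_4(K)\qquad\text{or}\qquad g_s(K)\geq \gst(K)+\tfrac12 .
\]
Thus the conjecture holds asymptotically, in the sense that $\lim g_s(nK)/n=\gst(K)$, and it holds exactly whenever $\gst(K)>g_4(K)-\frac32$. Every additive lower bound for $g_4$ is a lower bound for $g_s$, and on classical knots the inequality of \cite{DKK} improves to $g_s(K)\geq\min\{g_4(K),|s(K)|/2+1\}$. The same improvement holds for the signature and for $\tau$. Since $\nu^+$ is not additive, our theorem does not contain that of \cite{PWY}.

Without stabilization the picture is different. A link that is carried to its reverse by the antipodal map, with its components exchanged in pairs, bounds virtual annuli. We find an obstruction to realizing these annuli in the four-ball. In Theorem \ref{thm:links} it gives classical links whose virtual and classical slice Euler characteristics are arbitrarily far apart, so this form of the conjecture is false for links. In Theorem \ref{thm:ribbon} it gives classical knots that bound virtual ribbon surfaces of genus one and have arbitrarily large classical ribbon genus, so the conjecture is false for ribbon surfaces as well.

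We do not decide whether $g_s(K)=g_4(K)$ for every knot. Theorem \ref{thm:ribbon} shows that a proof of this equality would also disprove the higher genus form of the slice-ribbon conjecture.

Section 2 collects definitions and the results that we quote. Section 3 proves the stable genus bound. Section 4 constructs the virtual annuli and the obstruction, which Section 5 applies to links and Section 6 to ribbon surfaces.

\medskip
\noindent{\bf Remark.} Several ingredients have antecedents. Lifting a slice surface to a cover is the method of \cite{BN}. Our annuli are a link version of Turaev's symmetric slice knots \cite{Tur}, and the quotient used to study them is related to Kawauchi's construction for amphichiral knots \cite{Kaw}. The obstruction is a Dijkgraaf--Witten class \cite{DW}; see \cite{KO} for obstructions to extending quotients of knot groups over surfaces. The use of knotted bands to separate a character from its mirror image follows Miller \cite{Mil}.

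\section{Background}

\subsection{Virtual Cobordisms}

Manifolds are smooth and oriented unless we say otherwise. A \emph{virtual surface} for a link $L$ is a sequence of virtual isotopies, oriented saddles, births and deaths leading from $L$ to the empty link \cite{Kau,DKK}. We require that the abstract surface it traces out has no closed components. It is \emph{ribbon} if there are no births. For a knot, $g_s(K)$ is the least genus of a virtual surface. For a link we let $\chi_s(L)$ be the largest Euler characteristic of a virtual surface, which need not be connected. Allowing only classical diagrams gives surfaces in $B^4$, and defines $g_4(K)$, $\chi_4(L)$ and the classical ribbon genus.

We write $nK$ for the connected sum of $n$ copies of $K$. By subadditivity, $\gst(K)=\inf_n g_4(nK)/n$.

\subsection{Surfaces with Cone Points}

The \emph{total genus} $\gamma(F)$ of a compact surface is the sum of the genera of its components. Euler characteristic counts give the following facts. Passing to a subsurface does not increase $\gamma$. Adding a tube increases it by at most one. If $F_1$ and $F_2$ are glued along $b$ circles, the result has total genus at most $\gamma(F_1)+\gamma(F_2)+b$. A $d$-fold cover of a closed surface $F$ has total genus at most $d\gamma(F)$.

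\begin{defn}
Let $K$ be a classical knot and $Y$ a 3-manifold. A \emph{$K$-surface} in $Y\times\R$ is a closed surface $F$, possibly disconnected, which is smoothly embedded except at $m(F)\geq1$ points, near each of which $(Y\times\R,F)$ is the cone on $(S^3,K)$. Its \emph{cost} is $\lambda(F)=\gamma(F)/m(F)$.
\end{defn}

The preimage of a $K$-surface in a finite cover of $Y$ is a $K$-surface of no greater cost. It is null-homologous if $F$ is.

By Carter, Kamada and Saito \cite{CKS} (see also \cite{Tur,BCG}), a virtual surface for a classical knot $K\subset S^2\times I$ gives a surface of the same genus in $W\times I$ bounded by $K$, where $W$ is a compact connected 3-manifold with $\partial W=S^2$. Cap $W$ with a ball and cone off $K$. We obtain a closed 3-manifold $Y$ and a connected $K$-surface in $Y\times\R$ with one cone point and the same genus. (Depending on conventions the cone is on $K$ or on its reversed mirror image. These have the same $g_4$ and $\gst$, so we ignore the difference.) Coning off a local knot in $Y\times\{0\}$ does the same for a surface in $Y\times I$, so the results of Section 3 also apply to the question in \cite{KR}.

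\begin{lem}\label{lem:merge}
If $F$ is a $K$-surface in $\R^4$, then $g_4(m(F)K)\leq\gamma(F)$. In particular $\gst(K)\leq\lambda(F)$.
\end{lem}

\begin{proof}
Join the components by tubes to get a connected surface of genus $\gamma(F)$, and choose an arc in it through all the cone points. A regular neighborhood of the arc is a 4-ball meeting the surface in a disc with boundary $m(F)K$. The complementary ball in $S^4$ contains a smooth surface of genus $\gamma(F)$ with the same boundary.
\end{proof}

\subsection{Covers of 3-Manifolds}

By geometrization, a closed prime 3-manifold is $S^1\times S^2$, or is finitely covered by $S^3$, or is irreducible and aspherical. Fundamental groups of closed 3-manifolds are residually finite. See \cite{AFW} for both facts. We also use the following two results.

\begin{thm}[Przytycki--Wise \cite{PW}, using Agol \cite{Agol}]\label{thm:fiber}
A closed irreducible 3-manifold whose JSJ decomposition is nontrivial and has a hyperbolic piece has a finite cover that fibers over the circle.
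\end{thm}

\begin{thm}[Boden--Nagel \cite{BN}]\label{thm:BN}
The universal cover of a compact connected 3-manifold with boundary $S^2$ embeds in $\R^3$.
\end{thm}

Let $Y=Y_1\#\cdots\#Y_k$, and let $Q_i$ be a finite quotient of $\pi_1(Y_i)$, with corresponding cover $Y_i'$. The \emph{product cover} of $Y$ is the one given by $\pi_1(Y)\to\prod Q_i$. If $d$ is its degree, it is a connected sum of $d/|Q_i|$ copies of $Y_i'$ for each $i$ and some copies of $S^1\times S^2$.

\begin{lem}\label{lem:short}
Let $G$ be the fundamental group of a closed aspherical 3-manifold, and let $c\in G$. There are finite quotients of $G$ in which the subgroup generated by $c$ has arbitrarily large index.
\end{lem}

\begin{proof}
Otherwise choose a finite quotient $Q_0$ in which this index is largest, and let $G_0\subset G$ be the preimage of $\langle c\rangle\subset Q_0$. In every finite quotient of $G$ through which $G\to Q_0$ factors, maximality forces the image of $G_0$ to be $\langle c\rangle$. So every finite quotient of $G_0$ is cyclic. Being residually finite, $G_0$ is abelian, and being finitely generated it is then cyclic. But $G_0$ is the fundamental group of a closed aspherical 3-manifold.
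\end{proof}

\subsection{Signatures}\label{sec:sig}

If a link $L$ bounds a connected surface $F\subset B^4$, then $|\sigma(L)|\leq b_1(F)$ by Murasugi's inequality \cite{Mur}. We write $\sigma_C(\zeta)$ for the Tristram--Levine signature of a knot $C$. It satisfies $\sigma_C(1)=0$, $\sigma_C(\bar\zeta)=\sigma_C(\zeta)$ and $\sigma_C(-1)=\sigma(C)$, and it changes sign under mirror image.

A closed 3-manifold $N$ with a character $\phi\colon H_1(N)\to\Z/4$ has a Casson--Gordon signature $\sigma(N,\phi)$ \cite{CG}. We need two of its properties. First, if $N=\partial X$ and $\phi$ extends over $X$, then
\begin{equation}\label{eq:CG}
\sigma(N,\phi)=\sign_\phi X-\sign X,
\end{equation}
where $\sign_\phi$ is the signature with complex coefficients twisted by $i^{\phi}$. Second, let $N'$ be obtained by replacing a tubular neighborhood of a curve $\eta\subset N$ by the exterior of a knot $C$, with the meridian and longitude of $C$ going to a longitude and the meridian of $\eta$. Then $H_1(N')=H_1(N)$, and the satellite formula \cite{Lit} (see also \cite[Lemma 3.1]{CG}) reads
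\begin{equation}\label{eq:sat}
\sigma(N',\phi)=\sigma(N,\phi)\pm\sigma_C(i^{\phi(\eta)}),
\end{equation}
with a sign that depends only on conventions.

\section{A Stable Genus Bound for Virtual Cobordisms}

In this section $Y$ is closed and connected. We shall move an arbitrary $K$-surface into $\R^4$ while increasing its cost by an arbitrarily small amount.

\subsection{Unwinding a Surface}

Let $S\subset Y$ be a closed oriented surface, possibly disconnected. Cutting along $S$ gives a manifold $W$ with boundary $S_-\sqcup S_+$. Let $W_n$ be the union of $n$ copies of $W$, with $S_+$ in each copy glued to $S_-$ in the next. It contains $n+1$ copies of $S$.

\begin{lem}[Unwinding Lemma]\label{lem:unwind}
Let $F\subset Y\times\R$ be a $K$-surface whose homology class is in the image of $H_2(S)\to H_2(Y)$. There are $K$-surfaces $F_n$ in the interior of $W_n\times\R$ with $\limsup\lambda(F_n)\leq\lambda(F)$, such that $[F_n]$ is a linear combination of the components of the copies of $S$.
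\end{lem}

\begin{proof}
Make $F$ transverse to $S\times\R$, with the cone points off it. Let $\ell=F\cap(S\times\R)$, and let $F_W\subset W\times\R$ be $F$ cut along $\ell$. By hypothesis $[F_W]=0$ in $H_2(W,\partial W)=H_2(Y,S)$. The boundary of this class is $(-[\ell],[\ell])\in H_1(S_-)\oplus H_1(S_+)$. So $\ell$ is null-homologous, and bounds a compact surface $P$ in the 3-manifold $S\times\R$.

Stack $n$ copies of $F_W$ in $W_n\times\R$. Add collars to $W_n$ and close the two ends of the stack by copies of $P$ in the collars. This is $F_n$, and $m(F_n)=n\,m(F)$. The stack is a subsurface of an $n$-fold cover of $F$, so
\[
\gamma(F_n)\leq n\gamma(F)+2\gamma(P)+2|\ell|,
\]
where $|\ell|$ is the number of components of $\ell$. This proves the claim about the cost. Relative to the copies of $S$, the class of $F_n$ consists of $n$ copies of $[F_W]=0$. This proves the last claim.
\end{proof}

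\begin{lem}\label{lem:null}
Given a $K$-surface $F\subset Y\times\R$ and $\epsilon>0$, there is a null-homologous $K$-surface of cost at most $\lambda(F)+\epsilon$ in $Y'\times\R$, for some closed connected $Y'$.
\end{lem}

\begin{proof}
Suppose $[F]\neq0$. Then $[F]$ is a multiple of a primitive class in $H_2(Y)$, and a primitive class is represented by a connected surface $S$. Apply Lemma \ref{lem:unwind} with $n$ large, and let $Y'$ be $W_n$ with its two boundary components filled by handlebodies. Every copy of $S$ separates $Y'$, so $[F_n]=0$.
\end{proof}

\begin{lem}\label{lem:fibered}
Given a null-homologous $K$-surface $F\subset Y\times\R$ and $\epsilon>0$, there is a null-homologous $K$-surface of cost at most $\lambda(F)+\epsilon$ in $Y'\times\R$, where $Y'$ is $S^3$ or a connected sum of manifolds that fiber over the circle.
\end{lem}

\begin{proof}
Let $Y=Y_1\#\cdots\#Y_k$ be the prime decomposition. In each aspherical summand choose a homotopically essential knot $c_i$, missing the connected sum balls, such that $c_i\times\R$ meets $F$ transversely in smooth points. Let $b_i$ be the number of these points. Fix a large number $N$. For an aspherical summand, use Lemma \ref{lem:short} to choose a finite quotient $Q_i$ in which $\langle c_i\rangle$ has index at least $N$. Take $Q_i=\pi_1(Y_i)$ if this group is finite, and $Q_i=1$ if $Y_i=S^1\times S^2$. Let $\widetilde Y$ be the product cover, $d$ its degree, and $\widetilde F$ the preimage of $F$.

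In each of the $d/|Q_i|$ summands of $\widetilde Y$ lying over an aspherical $Y_i$, choose one component $c$ of the preimage of $c_i$. It covers $c_i$ with degree at most $|Q_i|/N$. So the chosen annuli $c\times\R$ meet $\widetilde F$ in at most $d\sum b_i/N$ points altogether. Since $[\widetilde F]=0$, the points on each annulus can be paired with opposite signs. Tube $\widetilde F$ to itself along disjoint arcs in the annuli joining these pairs. The new surface $F'$ is null-homologous and misses the annuli. It has $d\,m(F)$ cone points, so
\[
\lambda(F')\leq\lambda(F)+\textstyle\sum b_i/N\leq\lambda(F)+\epsilon
\]
for large $N$.

The projection of $F'$ to $\widetilde Y$ misses a tubular neighborhood of each chosen curve $c$. Replace each of these neighborhoods by a figure-eight knot exterior. In the complement of the neighborhoods $[F']$ is a combination of boundary tori, so $F'$ is still null-homologous after the replacement.

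The exterior of an essential knot in a closed aspherical 3-manifold is irreducible and is not a solid torus, so its boundary is incompressible. Thus each altered summand is irreducible and has the figure-eight exterior as a JSJ piece. By Theorem \ref{thm:fiber} it has a finite fibered cover, which we may take to be regular. The other summands are copies of $S^3$ and $S^1\times S^2$. One more product cover finishes the proof.
\end{proof}

\subsection{Proof of the Bound}

\begin{prop}\label{prop:cost}
Every $K$-surface $F\subset Y\times\R$ satisfies $\gst(K)\leq\lambda(F)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:null} and \ref{lem:fibered} we may assume that $[F]=0$ and that $Y$ is $S^3$ or a connected sum of fibered manifolds $Y_1,\dots,Y_k$. If $Y=S^3$, then $Y\times\R\subset\R^4$ and Lemma \ref{lem:merge} applies. Otherwise let $S_i$ be a fiber of $Y_i$ missing the connected sum balls, and apply Lemma \ref{lem:unwind} to $S=\bigsqcup S_i$.

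Here $W_n$ is obtained from $\bigsqcup S_i\times[0,n]$ by oriented $0$-surgeries, that is, by removing pairs of balls and joining the boundary spheres. Embed $\bigsqcup S_i\times[0,n]$ in $\R^3$, preserving orientation. The surgeries can be carried out by attaching 1-handles to the lower half-space of $\R^4$ along disjoint arcs in the upper half-space. So $W_n$ is a two-sided hypersurface in $\R^4$, and $W_n\times\R$ embeds in $\R^4$. Lemma \ref{lem:merge} gives $\gst(K)\leq\lambda(F_n)$. Now let $n\to\infty$.
\end{proof}

\begin{thm}[Strengthening of \cite{DKK}, Theorem 6.6, for classical knots]\label{thm:main}
Let $K$ be a classical knot. Then either $g_s(K)=g_4(K)$ or $g_s(K)\geq\gst(K)+\frac12$. In either case $\gst(K)\leq g_s(K)$.
\end{thm}

\begin{proof}
Let $F\subset Y\times\R$ be a connected $K$-surface of genus $g=g_s(K)$ with one cone point, and let $H$ be the image of $\pi_1(F)$ in $\pi_1(Y)$.

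Suppose $H$ is trivial. The projection of $F$ misses a ball in $Y$, and $F$ lifts to the product of $\R$ with the universal cover of the complement of this ball. By Theorem \ref{thm:BN} and Lemma \ref{lem:merge}, $g_4(K)\leq g$.

Suppose $H$ is not trivial. By residual finiteness there is a finite quotient of $\pi_1(Y)$ in which $H$ has image of order $d\geq2$. In the corresponding cover, a component of the preimage of $F$ is a connected $d$-fold cover of $F$. It has genus $d(g-1)+1$ and $d$ cone points. Proposition \ref{prop:cost} gives
\[
\gst(K)\leq g-1+\frac1d\leq g-\frac12 .\qedhere
\]
\end{proof}

\subsection{Consequences and Examples}

\begin{cor}\label{cor:stable}
For every classical knot, $\lim_{n\to\infty}g_s(nK)/n=\gst(K)$. If $\gst(K)>g_4(K)-\frac32$, then $g_s(K)=g_4(K)$.
\end{cor}

\begin{proof}
We have $n\gst(K)=\gst(nK)\leq g_s(nK)\leq g_4(nK)$. If $g_s(K)<g_4(K)$, then $\gst(K)+\frac12\leq g_s(K)\leq g_4(K)-1$.
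\end{proof}

\begin{cor}\label{cor:additive}
Let $\nu$ be a real valued invariant of classical knots which is additive under connected sum and satisfies $|\nu|\leq g_4$. Then $g_s(K)\geq\min\{g_4(K),|\nu(K)|+\frac12\}$. In particular
\[
g_s(K)\geq\min\{g_4(K),\ |s(K)|/2+1\}.
\]
\end{cor}

\begin{proof}
Additivity gives $|\nu|\leq\gst$, so Theorem \ref{thm:main} applies. For the last statement, $s/2$ and $g_s$ are integers.
\end{proof}

This covers the Rasmussen invariants over all fields, every other slice-torus invariant, $\sigma/2$, and $\Upsilon_K(t)/t$ for $0<t\leq1$.

\begin{exa}
The alternating knots $11a_{211}$ and $12a_{255}$ have $|\sigma|=2$ and $g_4=2$, where the lower bound on $g_4$ comes from Donaldson's theorem \cite{FM,LM}. The signature and the Rasmussen invariant give only $g_s\geq1$, and $11a_{211}$ is one of the two knots with at most eleven crossings left open in \cite{BCG}. Corollary \ref{cor:additive} with $\nu=\sigma/2$ gives $g_s=2$ for both knots.
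\end{exa}

\section{Antipodal Links}

\subsection{Virtual Annuli}

From now on $\tau$ denotes the map $x\mapsto-x$ of $\R^3$. It reverses orientation, and so changes the sign of linking numbers.

\begin{defn}
Let $J=J_1\cup\dots\cup J_p$ be an oriented link in $\R^3\setminus\{0\}$ which is disjoint from $\tau J$. Let $J_j'$ be $\tau J_j$ with its orientation reversed, and put $L_j=J_j\cup J_j'$. We call $L=L_1\cup\dots\cup L_p$ an \emph{antipodal link}.
\end{defn}

\begin{lem}\label{lem:annuli}
An antipodal link has a virtual ribbon surface consisting of $p$ annuli, with boundaries $L_1,\dots,L_p$.
\end{lem}

\begin{proof}
Project radially to $S^2$. For generic $J$ this gives a diagram of $L$ that is invariant under $\tau$. The map $\tau$ takes over-strands to over-strands and reverses the sign of each crossing. Divide $J_j$ into $n_j\geq 2$ arcs, each passing through at most one crossing, and at most once. Perform a saddle between each division point and its antipode on $J_j'$; detour moves allow a saddle between any two points. This turns $L_j$ into $n_j$ circles, each made of one arc and its antipode.

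Each circle now passes through either no classical crossings or exactly two, $c$ and $\tau c$. In the second case it is over at both or under at both. The other strands at $c$ and $\tau c$ lie together on one other circle, and the two crossings have opposite signs. So they cancel by detour moves and a second Reidemeister move. What remains is an unlink, which we remove by deaths. The surface bounded by $L_j$ is connected and has $n_j$ saddles and $n_j$ deaths, so it is an annulus.
\end{proof}

Geometrically, these annuli can be realized as the mapping cylinder of $L\to L/\tau$. It lies in $W\times I$, where $W$ is the mapping cylinder of $S^2\to\RP^2$, a punctured $\RP^3$.

Our examples are built as follows. Start with $J$ above the plane $\Pi=\{z=0\}$, so that $\tau J$ is below it. To \emph{clasp} a strand $e$ of $J$ with a strand $f$, choose a small ball $b$ centered on the positive $x$-axis. Push a finger of $e$ down into $b$ and a finger of $f$ down into $\tau b$. The antipode of the second finger rises into $b$, and we hook it once around the first finger, with either sign. The antipodal hooking takes place in $\tau b$. We allow the same operation with bands in place of strands.

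After several such operations, with disjoint balls $b_1,\dots,b_r$, the link meets the half-plane $\Pi\cap\{x\geq0\}$ only inside these balls. The equator $\Pi\cap\partial b_k$ separates the ends of one hook from the ends of the other. In the complement of the hooks in $b_k$ it is the commutator $[m_k,n_k]$ of loops $m_k$ and $n_k$ encircling the two hooks.

\subsection{An Obstruction in the Four-Ball}

Identify $B^4$ minus a boundary point with $\R^4_+=\R^3\times[0,\infty)$, and put
\[
Z=(\R^4\setminus\{0\})/\pm1=\RP^3\times(0,\infty).
\]
Then $Z$ is obtained from $\R^4_+\setminus\{0\}$ by gluing its boundary to itself by $\tau$. If an antipodal link bounds a surface $F\subset\R^4_+$, this gluing identifies each $J_j$ with $J_j'$ and turns $F$ into a closed oriented surface $\widehat F\subset Z$. Since $H_2(Z;\Z)=0$, the normal bundle of $\widehat F$ is trivial.

Let $\Gamma\subset SO(3)$ be the rotation group of the tetrahedron, and $V_4\subset\Gamma$ its normal Klein four-subgroup. Their preimages in $SU(2)$ are the binary tetrahedral group $\widetilde\Gamma$ and the quaternion group.

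\begin{prop}\label{prop:obstruction}
Let $L$ be an antipodal link built with clasps $b_1,\dots,b_r$, and let $F\subset\R^4_+$ be a surface with boundary $L$. Suppose that $\rho\colon\pi_1(Z\setminus\widehat F)\to\Gamma$ satisfies:
\begin{enumerate}
\item $\rho$ is trivial on $\RP^3\times\{\epsilon\}$ for small $\epsilon$;
\item $\rho$ has cyclic image on each component of the boundary $\widehat F\times S^1$ of a tubular neighborhood of $\widehat F$;
\item $\rho(m_k),\rho(n_k)\in V_4$ for all $k$.
\end{enumerate}
Then the number of $k$ for which $\rho(m_k)$ and $\rho(n_k)$ are distinct and both nontrivial is even.
\end{prop}

\begin{proof}
Take $\epsilon$ small, and let $M$ be the exterior of $\widehat F$ in $\RP^3\times[\epsilon,1/\epsilon]$. Its boundary consists of $\widehat F\times S^1$ and two copies of $\RP^3$. Let $a_0$ and $a_\infty$ generate the fundamental groups of the inner and outer copies.

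Consider the half-annulus in $\Pi$ given by $x\geq0$ and $\epsilon^2\leq x^2+y^2\leq\epsilon^{-2}$. In $Z$ its straight sides are identified, and its semicircular sides become $a_0$ and $a_\infty$. It meets $L$ only in the balls $b_k$. So for suitable base paths we have
\begin{equation}\label{eq:axis}
a_0a_\infty=\prod_{k}w_k[m_k,n_k]^{\pm1}w_k^{-1}\qquad\text{in }\pi_1(M).
\end{equation}
By conditions 1 and 3, $\rho(a_\infty)=1$.

We next lift $\rho$ to $\widetilde\Gamma$. The obstruction is a class in $H^2(M;\Z/2)$, and it vanishes on the inner $\RP^3$. Each component of $\widehat F\times S^1$ has free abelian first homology, so any homomorphism from its fundamental group to a cyclic group factors through $\Z$. By condition 2 the obstruction vanishes on $\widehat F\times S^1$ too. The inner $\RP^3$ carries $H_2(Z;\Z/2)$, so the Mayer--Vietoris sequence shows that $H_2(M;\Z/2)$ is generated by classes from these boundary components. Hence a lift $\tilde\rho$ exists, and $\tilde\rho(a_0),\tilde\rho(a_\infty)\in\{\pm1\}$.

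The boundary components of $M$ define classes in $H_3(\widetilde\Gamma;\Z)$ whose sum is zero. This group is $\Z/24$, generated by $S^3/\widetilde\Gamma$. The preimage in $SU(2)$ of a cyclic subgroup of $SO(3)$ is cyclic. So on each component of $\widehat F\times S^1$ the map $\tilde\rho$ factors through $\Z$, and the class is zero. A copy of $\RP^3$ contributes $0$ if its generator goes to $1$. It contributes $12$ if its generator goes to $-1$, since $\RP^3\to S^3/\widetilde\Gamma$ has degree $12$. Therefore $\tilde\rho(a_0)=\tilde\rho(a_\infty)$, and $\tilde\rho(a_0a_\infty)=1$.

In the quaternion group a commutator is $-1$ if the images of the two elements in $V_4$ are distinct and nontrivial, and it is $1$ otherwise. The result follows from \eqref{eq:axis}.
\end{proof}

\section{Virtual Cobordisms of Classical Links}

Let $J=J_1\cup\dots\cup J_5$ be any link above $\Pi$ with
\[
\lk(J_1,J_2)=\lk(J_3,J_4)=\lk(J_5,J_4)=\lk(J_1,J_3)=\lk(J_2,J_5)=1
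\]
and all other linking numbers zero. For $(j,k)=(1,2)$, $(3,4)$ and $(5,4)$, clasp $J_j$ with $J_k$ so that $\lk(J_j,J_k')=1$. By symmetry $\lk(J_k,J_j')=-1$. In the resulting antipodal link $L$ the numbers $P_{jk}=\lk(J_j,L_k)$, for $j\neq k$, are
\begin{equation}\label{eq:P}
P_{12}=P_{34}=P_{54}=2,\qquad P_{13}=P_{31}=P_{25}=P_{52}=1,
\end{equation}
and zero in all other cases.

\begin{prop}\label{prop:ten}
There are no disjoint annuli in $B^4$ with boundaries $L_1,\dots,L_5$.
\end{prop}

\begin{proof}
Such annuli would close up to disjoint tori $T_1,\dots,T_5\subset Z$. As $H_2(Z;\Z)=0$, there is a class $x_k\in H^1(Z\setminus T_k;\Z)$ with value $1$ on a meridian of $T_k$. For $j\neq k$ we have $x_k(J_j)=P_{jk}$. Choose a curve $y_j\subset T_j$ forming a basis of $H_1(T_j)$ with $J_j$, and put $Q_{jk}=x_k(y_j)$.

Let $i,j,k$ be distinct. The class $x_i\cup x_j\cup x_k$ evaluates to zero on the boundary of the exterior of the five tori. The copies of $\RP^3$ contribute nothing, since $H^1(\RP^3;\Z)=0$. On $T_l\times S^1$ every class $x_h$ with $h\neq l$ is pulled back from $T_l$. So only $l=i,j,k$ contribute, and we get the triple linking relation (compare \cite{CKSS})
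\[
\pm D_i(j,k)\pm D_j(i,k)\pm D_k(i,j)=0,\qquad\text{where}\quad D_i(j,k)=P_{ij}Q_{ik}-P_{ik}Q_{ij}.
\]
Now substitute \eqref{eq:P}. The triple $\{2,3,4\}$ gives $2Q_{32}=0$, and $\{1,4,5\}$ gives $2Q_{51}=0$. With these, $\{1,2,3\}$ gives $Q_{12}=2Q_{13}$, and $\{1,2,5\}$ gives $Q_{21}=\pm2Q_{15}$. So $Q_{12}$ and $Q_{21}$ are even. Since $P_{12}$ and $P_{21}$ are even as well, $x_2$ vanishes modulo two on $T_1$, and $x_1$ vanishes modulo two on $T_2$.

Discard $T_3$, $T_4$ and $T_5$, and let $\rho\colon\pi_1(Z\setminus(T_1\cup T_2))\to V_4$ be $(x_1,x_2)$ modulo two. Condition 1 of Proposition \ref{prop:obstruction} holds because the classes are integral, we have just verified condition 2, and condition 3 is automatic. But $L_1\cup L_2$ has just one clasp ball on the positive $x$-axis, and the meridians of its hooks go to $(1,0)$ and $(0,1)$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:links}
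For every $n\geq1$ there is a classical link $L$ which has a virtual ribbon surface made of annuli, so that $\chi_s(L)\geq0$, and which has $\chi_4(L)\leq-n$.
\end{thm}

\begin{proof}
Take the split union of $3n$ copies of the ten-component link above. Let $c\geq2$ be an integer bounding the absolute signatures of all its sublinks with one or two components. Number the $15n$ antipodal pairs. In the $k$-th pair, tie a local knot of signature $2ck$ into one component and its antipode into the other. Call the result $L$. Lemma \ref{lem:annuli} and Proposition \ref{prop:ten} still apply to each of the $3n$ copies, so $L$ has the required virtual surface.

The signature is additive under connected sum. Hence every component of $L$ has nonzero signature, and every two-component sublink other than an antipodal pair has $|\sigma|\geq2$. Let $F\subset B^4$ be a surface without closed components bounded by $L$. By Murasugi's inequality, $F$ has no disc components, and each annulus component is bounded by an antipodal pair. By Proposition \ref{prop:ten}, each of the $3n$ copies meets a component of $F$ with negative Euler characteristic. A component $F'$ of this kind has at most $2-\chi(F')\leq-3\chi(F')$ boundary circles. Therefore $3n\leq-3\chi(F)$.
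\end{proof}

\section{Virtual Ribbon Surfaces for Classical Knots}

A connected surface $F\subset B^4$ bounded by $K$ is \emph{homotopy ribbon} if $\pi_1(S^3\setminus K)\to\pi_1(B^4\setminus F)$ is onto. Classical ribbon surfaces have this property.

\subsection{The Knots and Their Branched Covers}

Fix $r\geq1$, and put
\[
V=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Above $\Pi$, take the boundary connected sum of $r$ genus one Seifert surfaces for the trefoil. This is a disc with bands whose cores $e_k,f_k$ have Seifert matrix $V$ for each $k$. Clasp the band $e_k$ with the band $f_k$ so that $\lk(e_k,\tau f_k)=1$. Then tie a knot $C_k$, to be chosen below, into the band $e_k$ above $\Pi$, without changing its framing. Call the resulting surface $S$. Let $S'$ be $\tau S$ with the opposite orientation, so that $\tau$ takes the positive normal of $S$ to that of $S'$. Then $L=\partial S\cup\partial S'$ is an antipodal link.

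Extend the disc of $S$ toward the origin, so that a small round ball $Q$ centered at $0$ meets $S$ in a flat half-disc above $\Pi$. Join this half-disc to its antipode by an unknotted band $\beta\subset Q$ which misses $0$ and respects orientations. We define
\[
K_r=\partial(S\cup\beta\cup S').
\]
Its Seifert matrix in the bases $e_k,f_k,\tau e_k,\tau f_k$ is the sum of $r$ blocks
\[
\mathcal V=\begin{pmatrix}V&B\\-B&-V\end{pmatrix}.
\]
Let $\alpha_k,\delta_k,\alpha_k',\delta_k'$ be the band meridians dual to this basis under the linking pairing. In the homology of the complement of $S\cup S'$ we have $\tau\alpha_k=-\alpha_k'$ and $\tau\delta_k=-\delta_k'$.

Let $\Sigma$ be the three-fold cyclic branched cover of $K_r$. Its first homology is a module over $\Z[\omega]$, where $\omega^2+\omega+1=0$ and $\omega$ acts as a deck transformation. It is generated by the lifts of the band meridians to one sheet, with relations given by the rows of $r$ copies of $\omega\mathcal V-\mathcal V^T$. Put $R=\Z[\omega]/4$ and $\theta=1+2\omega$.

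\begin{lem}\label{lem:module}
The $2$-primary part of $H_1(\Sigma)$ is $R^r$, with basis $\alpha_1,\dots,\alpha_r$. In it,
\[
\delta_k=\omega^2\alpha_k,\qquad\alpha_k'=\theta\alpha_k,\qquad\delta_k'=\theta\omega^2\alpha_k .
\]
\end{lem}

\begin{proof}
Put $A=\omega V-V^T$ and $E=(\omega-1)B$. Then
\[
\omega\mathcal V-\mathcal V^T=\begin{pmatrix}A&E\\-E&-A\end{pmatrix}.
\]
Its determinant is $\det(A+E)\det(A-E)=2\omega(\omega-2)\cdot2(1-2\omega)=28\omega^2$. So the $2$-primary part of each block has order $16$. For $x=(1,\omega^2)^T$ we compute $Ax=(\omega,-\omega^2)^T$ and $Ex=-\theta Ax$. As $\theta^2=-3$, the vector $(x,\theta x)$ is annihilated by the matrix modulo $4$. It defines a surjection from the block onto $R$, which also has order $16$.
\end{proof}

For $u=(u_1,\dots,u_r)\in R^r$, let $v_u\colon H_1(\Sigma)\to R$ be the $\Z[\omega]$-linear map with $v_u(\alpha_k)=u_k$. Put $\phi_u=\tr\circ v_u$, where $\tr\colon R\to\Z/4$ is the trace. The trace pairing has odd discriminant, so $u\mapsto\phi_u$ is a bijection onto the $\Z/4$-valued characters.

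Let $\Sigma_0$ be the branched cover obtained when all the $C_k$ are unknots, and let $c$ be the largest value of $|\sigma(\Sigma_0,\phi_u)|$. We now choose the $C_k$ to be connected sums of trefoils with
\begin{equation}\label{eq:choice}
|\sigma(C_k)|>c+4r+1+\sum_{j<k}|\sigma(C_j)| .
\end{equation}

\begin{lem}\label{lem:large}
If $u\notin(2R)^r$, then $|\sigma(\Sigma,\phi_u)|>4r+1$.
\end{lem}

\begin{proof}
We obtain $\Sigma$ from $\Sigma_0$ by inserting the exterior of $C_k$ along the three lifts of $\alpha_k$, and that of its mirror image along the three lifts of $\alpha_k'$. By \eqref{eq:sat} and Lemma \ref{lem:module},
\[
\sigma(\Sigma,\phi_u)-\sigma(\Sigma_0,\phi_u)=\pm\sum_{k=1}^r\sum_{j=0}^2\Big(\sigma_{C_k}\big(i^{\tr(\omega^ju_k)}\big)-\sigma_{C_k}\big(i^{\tr(\theta\omega^ju_k)}\big)\Big).
\]
If $u_k\in2R$, then $\theta u_k=u_k$ and the $k$-th term is zero. Suppose $u_k\notin2R$. For two values of $j$ both traces are odd, and these contribute zero because $\sigma_{C_k}(i)=\sigma_{C_k}(-i)$. For the remaining value $\omega^ju_k\equiv1$ modulo $2$. Then both traces are even, and they differ by $\tr(2\omega)=2$. So the $k$-th term is $\pm\sigma(C_k)$. Now apply \eqref{eq:choice} to the largest $k$ with $u_k\notin2R$.
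\end{proof}

\subsection{The Ribbon Genus}

Let $F\subset B^4$ be a homotopy ribbon surface for $K_r$ of genus $g\leq r/4$, and let $X$ be the three-fold cyclic cover of $B^4$ branched along $F$. Then $\pi_1(\Sigma)\to\pi_1(X)$ is onto. Let $U\subset R^r$ be the submodule of those $u$ for which $v_u$ factors through $H_1(X)$.

\begin{lem}\label{lem:U}
$U$ is a subspace of $(2R)^r\cong\F_4^r$ of dimension at least $r-2g$.
\end{lem}

\begin{proof}
The group $H_1(X)$ is a quotient of the finite group $H_1(\Sigma)$. The pair $(X,\Sigma)$ is $1$-connected, so by duality $H_3(X)$ vanishes with any local coefficients. The Euler characteristic of $X$ is $3-2(1-2g)=1+4g$. Hence $b_2(X)=4g$.

Let $u\in U$, and twist the coefficients by $i^{\phi_u}$. The twisted chain complex is defined over $\Z[i]$, and modulo $1-i$ it reduces to the untwisted complex over $\Z/2$. So the twisted first Betti number of $X$ is at most $\dim H_1(X;\Z/2)\leq2r$. The twisted second Betti number is then at most $1+4g+2r$. By \eqref{eq:CG},
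\[
|\sigma(\Sigma,\phi_u)|\leq 8g+2r+1\leq4r+1,
\]
and Lemma \ref{lem:large} gives $u\in(2R)^r$.

The $2$-primary part of $H_1(X)$ is a quotient of $R^r$, so its order is $|U|$. The kernel of $H_1(\Sigma)\to H_1(X)$ is a quotient of $H_2(X,\Sigma)\cong H^2(X)\cong\Z^{4g}\oplus H_1(X)$. Its $2$-primary part is annihilated by $4$, and so has order at most $4^{4g}|U|$. Thus $16^r\leq4^{4g}|U|^2$, that is, $|U|\geq4^{r-2g}$.
\end{proof}

\begin{lem}\label{lem:even}
Every $u\in U$ has an even number of nonzero coordinates.
\end{lem}

\begin{proof}
The quotient of $\pi_1(B^4\setminus F)$ by the cube of a meridian is $\pi_1(X)\rtimes\Z/3$. So $v_u$ defines a homomorphism
\[
\rho\colon\pi_1(B^4\setminus F)\to\F_4\rtimes\Z/3=\Gamma,
\]
where we identify $2R=\F_4$ with $V_4$. Meridians of $F$ go to elements of order three. A loop in the complement of $S\cup\beta\cup S'$ goes to the value of $v_u$ on its lift. In particular the loop encircling $\beta$ goes to the identity, since it is null-homologous in that complement.

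Add to $F$ the saddle along $\beta$, obtaining a connected surface $F_L$ with boundary $L$. This kills the loop encircling $\beta$, so $\rho$ descends to the complement of $F_L$. We take the origin as base point, and claim that $\rho\circ\tau_*=\rho$ on $\pi_1(\R^3\setminus L)$.

This group is generated by the loops in the complement of $S\cup S'$, a meridian $\mu\subset Q$ of $\partial S$ which crosses $S$ once and misses $S'$, and $\tau\mu$. On loops of the first kind $\rho$ is determined by its values on the band meridians. These values are $\tau$-invariant by Lemma \ref{lem:module}, because $\theta$ and $-1$ act trivially on $2R$. The loops $\mu$ and $\tau\mu$ are both positive meridians of $L$. They lie in $Q$, and the complement of the saddle in $Q\times I$ has infinite cyclic fundamental group, so they have the same image. This proves the claim.

Consider the flat $\Gamma$-bundle over $\R^4_+\setminus F_L$ with holonomy $\rho$. By the claim, $\tau$ lifts to a map of its restriction to $\R^3\setminus L$ which is the identity over the origin. This lift is an involution, since its square fixes a fiber. Gluing by it gives a flat bundle over $Z\setminus\widehat F_L$. Its holonomy satisfies condition 1 of Proposition \ref{prop:obstruction}, because the lift is the identity over the origin. It satisfies condition 2, because the meridian is central in $\pi_1(\widehat F_L\times S^1)$ and an element of order three in $\Gamma$ generates its own centralizer.

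The hooks in $b_k$ are the bands $e_k$ and $\tau f_k$. Their meridians go to $u_k$ and $\theta\omega^2u_k=\omega^2u_k$ in $V_4$, so condition 3 holds. These two elements are distinct and nontrivial exactly when $u_k\neq0$. Proposition \ref{prop:obstruction} completes the proof.
\end{proof}

\begin{thm}\label{thm:ribbon}
The classical knot $K_r$ has a virtual ribbon surface of genus one. Every homotopy ribbon surface for $K_r$ in $B^4$, and in particular every classical ribbon surface, has genus at least $r/4$.
\end{thm}

\begin{proof}
One saddle takes $K_r$ to $L$, and Lemma \ref{lem:annuli} supplies a virtual ribbon annulus for $L$. Together they form a virtual ribbon surface of genus one.

Suppose that $F$ is homotopy ribbon of genus $g<r/4$. The Hermitian form $h(u,u')=\sum u_k\overline{u_k'}$ on $\F_4^r$ is nondegenerate, and $h(u,u)$ is the number of nonzero coordinates of $u$ modulo two. By Lemma \ref{lem:even}, $h(u,u)=0$ for $u\in U$. Polarizing shows that $h$ vanishes on $U\times U$, so $\dim U\leq r/2$. But Lemma \ref{lem:U} gives $\dim U\geq r-2g>r/2$.
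\end{proof}

\begin{cor}
At least one of the following holds.
\begin{enumerate}
\item The four-ball genus is unbounded on classical knots of virtual slice genus one.
\item The difference between the classical ribbon genus and the four-ball genus is unbounded.
\end{enumerate}
In particular, if $g_s=g_4$ for all classical knots, then there are knots with $g_4\leq1$ and arbitrarily large ribbon genus.
\end{cor}

\begin{proof}
If $g_4(K_r)$ is bounded, the second statement follows from Theorem \ref{thm:ribbon}. If it is unbounded, the first follows, because $g_s(K_r)\leq1$ and $g_s=0$ implies $g_4=0$ by \cite{BN}.
\end{proof}

We end with the question that these examples leave open: is $g_4(K_r)>1$ for some $r$? Our argument does not answer it. For an arbitrary surface in $B^4$ the map $H_1(\Sigma)\to H_1(X)$ need not be onto. A character of order two may then extend only to a character of higher order, and Proposition \ref{prop:obstruction} says nothing about such an extension.

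\end{document}
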